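# The sharp Sobolev embedding theorem on quantum tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every quantum torus $\mathbb T^d_\theta$ we characterize all embeddings of integer-order and fractional Sobolev spaces, built on symmetric spaces, into symmetric spaces. The answer depends on the arithmetic of $\theta$, through a lattice-point count that determines the $L_1\to L_\infty$ norm of the heat semigroup. For almost every $\theta$ the Sobolev dimension is $d/2$ rather than $d$. For irrational $\theta$ in dimension two, $H^1_2\subset L_\infty$ exactly when $\theta$ is a Brjuno number. We also prove $W^1_1\subset L_{d/(d-1),1}$ uniformly in $\theta$, which settles the endpoint problem left open by Xiong, Xu and Yin.

## 1. Introduction

Let $d\ge2$ and let $\theta$ be a real skew-symmetric $d\times d$ matrix. The $C^*$-algebra $\mathcal A_\theta$ is generated by unitaries $e_n$, $n\in\mathbb Z^d$, with $e_ne_k=e^{\pi i\langle n,\theta k\rangle}e_{n+k}$. It carries the trace $\tau(e_n)=\delta_{n,0}$, the action $\alpha_ze_n=e^{i\langle n,z\rangle}e_n$ and the derivations $\partial_je_n=in_je_n$. Put $\Delta=\sum_j\partial_j^2$ and $J^s=(1-\Delta)^{s/2}$.

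We write $\mu(x)$ for the singular value function, $\prec\!\prec$ for submajorization, and $h^{**}(t)=t^{-1}\int_0^t\mu(h)$. Standard facts about these are taken from [FK]. A *symmetric space* is a rearrangement-invariant Banach function space $E$ on $(0,1)$ in the sense of [BS]. In particular it has the Fatou property and its norm is monotone under $\prec\!\prec$. Its associate space is $E'$, and $\|x\|_E=\|\mu(x)\|_E$. The Sobolev spaces on $\mathbb T^d_\theta$ have the norms
$$\|x\|_{W^mE}=\sum_{|\mathbf k|\le m}\|\partial^{\mathbf k}x\|_E,\qquad \|x\|_{H^sE}=\|J^sx\|_E .$$
For $E=L_p$ we write $W^m_p$ and $H^s_p$. In Sections 2–6, implicit constants depend only on $d$ and the order of smoothness, never on $\theta$.

### Previous results

Xiong, Xu and Yin [XXY, Chapter 6] proved the Sobolev embeddings with the classical exponents $1/q=1/p-s/d$ for $1<p<q<\infty$. For $p=1$ they obtained $W^1_1\subset L_{d/(d-1),\infty}$. They left open the Gagliardo–Nirenberg embedding $W_1^1\subset L_{d/(d-1)}$ [XXY, (6.3)] and its Lorentz refinement. (For $d=2$ the embedding into $L_2$ follows from the classical argument, and we do not claim it as new.) Lafleche [La] proved an $L_1$ Sobolev inequality in the different setting of the Weyl algebra.

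Sukochev, Tastankul, Tulenov and Zanin proved $W^d_1\subset L_\infty$ in [S1]. In [S2] they used an O'Neil inequality to obtain Lorentz and logarithmic embeddings, and a sufficient condition for $H^{d/2}E\subset F$. On Euclidean domains, necessary and sufficient conditions in terms of Hardy operators are known [EKP, KP, CPS].

All these embeddings on $\mathbb T^d_\theta$ are independent of $\theta$. Dependence on $\theta$ has been observed for $L_p$ Fourier multipliers [Ri] and for certain heat traces [GIV]. The completely bounded version of the heat-semigroup dimension is studied in [Ar].

### New results

Put $P_r=e^{r^2\Delta}$ and
$$V(r)=\|P_r\|_{L_1\to L_\infty}^{-1},\qquad Z_\theta(r)=\#\{n\in\mathbb Z^d:\ |n|\le 1/r,\ \operatorname{dist}(\theta n,\mathbb Z^d)\le r\}.$$
The number $V(r)$ plays the role of the volume of a ball of radius $r$.

**Theorem A.** *For all $\theta$ and $0<r\le1$,*
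$$V(r)\asymp \big(r^d/Z_\theta(r)\big)^{1/2},$$
*with constants depending only on $d$.*

The function $V$ increases continuously and strictly from $0$ to $1$. For $0<t\le1$ define $R(t)$ by $V(R(t))=t/2$, and set
$$\mathcal H_mf(t)=\int_t^1f(u)R(u)^m\,\frac{du}u,\qquad S_mh(t)=\sup_{t\le u\le1}R(u)^mh^{**}(u).$$

**Theorem B.** *Let $m\ge1$ be an integer and let $E,F$ be symmetric spaces. The following are equivalent, and the best constants are comparable uniformly in $\theta,E,F$.*

- (a) $W^mE\hookrightarrow F$ *on* $\mathbb T^d_\theta$.
- (b) $\mathcal H_m:E\to F$ *is bounded.*
- (c) $\|S_mh\|_{E'}\le C\|h\|_{F'}$ *for all* $h$.

Thus the smallest target of $W^mE$ is given by $\|h\|_{F'}=\|S_mh\|_{E'}$.

For nonincreasing $f\ge0$ put
$$A_vf=f^{**}(v)1_{(0,v)}+f1_{[v,1)},\qquad \mathcal T_sf=\int_0^1r^{s-1}A_{V(r)}f\,dr .$$

**Theorem C.** *Let $s>0$ and let $E,F$ be symmetric spaces. Then $H^sE\hookrightarrow F$ on $\mathbb T^d_\theta$ if and only if $\|\mathcal T_sf\|_F\le C\|f\|_E$ for all nonincreasing $f\ge0$. The best constants are comparable uniformly in $\theta,E,F$.*

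**Corollary 1.** *For every $\theta$ and every $x\in W^1_1$,*
$$\|x-\tau(x)\|_{L_{d/(d-1),1}}\le C_d\sum_{j=1}^d\|\partial_jx\|_1 .$$
*More generally, every embedding $W^mE\hookrightarrow F$ that holds on the ordinary torus holds on all $\mathbb T_\theta^d$, uniformly in $\theta$.*

**Corollary 2.** *Let $1\le p<q<\infty$ and $1/p-1/q=m/D$. Then*
$$W^m_p\subset L_q\iff W_p^m\subset L_{q,p}\iff Z_\theta(r)=O(r^{d-2D})\ \text{ as } r\to0.$$
*For $p>1$ the same holds for $H^s_p$, with $s>0$ in place of $m$. Moreover,*
$$W^m_1\subset L_\infty\iff Z_\theta(r)=O(r^{d-2m}),\qquad H^s_2\subset L_\infty\iff\int_0^1\frac{r^{2s-1}}{V(r)}\,dr<\infty .$$

The Sobolev dimension of $\mathbb T^d_\theta$ is therefore
$$D(\theta)=\limsup_{r\to0}\frac{\log V(r)}{\log r}\in[d/2,d].$$

**Corollary 3.** *For almost every $\theta$ one has $D(\theta)=d/2$, and $H_2^s\subset L_\infty$ if and only if $s>d/4$.*

In particular, the space $H_2^{d/2}$, which [S2] embeds into a logarithmic Lorentz space, consists of bounded operators for almost every $\theta$. So does the energy space $H_2^1$ when $d=3$.

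**Corollary 4.** *Let $d=2$, and let $\vartheta=\theta_{12}$ be irrational with continued-fraction denominators $q_k$. Then*
$$V(r)\asymp q_kr^2+q_{k+1}^{-1}\qquad(q_{k+1}^{-1}<r\le q_k^{-1}).$$
*Consequently:*

1. $D(\theta)=2-2/\nu$, *where $\nu\in[2,\infty]$ is the irrationality exponent of $\vartheta$.*
2. $W_1^1\subset L_\infty$ *if and only if $\vartheta$ is badly approximable.*
3. $H^1_2\subset L_\infty$ *if and only if* $\sum_kq_k^{-1}\log q_{k+1}<\infty$ *(Brjuno's condition).*

The proofs have three parts. Section 3 computes $V$ by the geometry of numbers. Section 4 constructs test operators that are concentrated at all scales simultaneously. Section 5 proves a substitute for the coarea formula. The classical truncation argument is unavailable there, because truncation is not operator Lipschitz in $L_1$.

## 2. The volume function

An element is *smooth* if its Fourier coefficients decay rapidly. Smooth elements form an algebra, which is closed under $C^\infty$ functional calculus of self-adjoint elements. A *density* is a smooth $\rho\ge0$ with $\tau(\rho)=1$. Put
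$$Q_r(x)=\tau(x^*P_rx)=\|P_{r/\sqrt2}\,x\|_2^2 .$$
For a state $\phi$ of $\mathcal A_\theta$ put $Q_r(\phi)=\sum_ne^{-r^2|n|^2}|\phi(e_n)|^2$. The two definitions agree for densities.

**Lemma 2.1.** *We have $1/V(r)=\sup_\rho Q_r(\rho)=\sup_\phi Q_r(\phi)$. The function $V$ is continuous and strictly increasing, and*
$$V(\lambda r)\le\lambda^dV(r)\quad(\lambda\ge1),\qquad 1\le 1/V(r)\le\sum_ne^{-r^2|n|^2}.\tag{2.1}$$

*Proof.* Write $P_r=\int_{\mathbb R^d}p_r(z)\alpha_z\,dz$ with $p_r(z)=(4\pi r^2)^{-d/2}e^{-|z|^2/4r^2}$. Polar decomposition and Cauchy–Schwarz give
$$|\tau(y\,\alpha_zx)|\le\tau(|y^*|\,\alpha_z|x|)^{1/2}\,\tau(|y|\,\alpha_z|x^*|)^{1/2}.$$
Integrate against $p_r$, and use $\tau(aP_rb)\le Q_r(a)^{1/2}Q_r(b)^{1/2}$ for $a,b\ge0$. This gives $1/V(r)\le\sup_\phi Q_r(\phi)$. Each $\phi\circ P_\varepsilon$ is given by a density, and $Q_r(\rho)\le1/V(r)$. The first assertion follows.

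Since $\tau(\rho\,\alpha_z\rho)\ge0$ and $p_r\le\lambda^dp_{\lambda r}$, we have $Q_r(\rho)\le\lambda^dQ_{\lambda r}(\rho)$. Also $Q_{r'}(\rho)-1\le e^{r^2-r'^2}(Q_r(\rho)-1)$ for $r'>r$. Together with $|\phi(e_n)|\le1$, these give the remaining assertions. ∎

Theorem A, proved next, gives $V(r)\lesssim r^{d/2}$. With (2.1) this shows that $R$ is well defined and that
$$R(1/2)\asymp R(1)\asymp1,\qquad R(u)\le(u/t)^{1/d}R(t)\quad(0<u\le t\le1).\tag{2.2}$$

## 3. Proof of Theorem A

Fix $0<r\le1$ and consider the lattice of covolume one
$$\mathcal L=\{(rn,(k-\theta n)/r):n,k\in\mathbb Z^d\}\subset\mathbb R^{2d}.$$
Let $Z=\#\{v\in\mathcal L:|v|<1\}$. Any set of diameter less than $1$ contains at most $Z$ lattice points. By covering,
$$Z\asymp Z_\theta(r),\qquad \sum_{v\in\mathcal L}e^{-|v|^2/2}\lesssim Z.$$

### 3.1. The upper bound for $1/V$

We use a two-copy device familiar in quantum information theory. Let
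$$\Theta=\sum_ne^{-r^2|n|^2}e_n\otimes e_{-n}.$$
Then $\Theta=\Theta^*$ and $Q_r(\phi)=(\phi\otimes\phi)(\Theta)\le\|\Theta\|$. We have $\Theta^2=\sum_nc_n\,e_n\otimes e_{-n}$, where
$$c_n=e^{-r^2|n|^2/2}\sum_{l\in\mathbb Z^d}e^{-2r^2|l-n/2|^2}e^{2\pi i\langle l,\theta n\rangle}.$$
By Poisson summation,
$$|c_n|\lesssim r^{-d}e^{-r^2|n|^2/2}\sum_{k\in\mathbb Z^d}e^{-\pi^2|k-\theta n|^2/2r^2}.$$
Hence $V(r)^{-2}\le\|\Theta^2\|\le\sum_n|c_n|\lesssim r^{-d}Z$.

### 3.2. An isotropic sublattice

Let $\iota(\xi,\eta)=(\eta,\xi)$ and $B(v,v')=\langle\iota v,v'\rangle$. This is the split form that also governs Morita equivalence of quantum tori [RS]. Since $\theta$ is skew, $B$ takes the values $\langle n,k'\rangle+\langle k,n'\rangle$ on $\mathcal L$. So $B$ is integral on $\mathcal L$, and the dual lattice is $\iota\mathcal L$.

We write $\det$ for the covolume of a lattice in its span. We use the standard identity $\det(L\cap U^\perp)=\det(L^*\cap U)$. It holds when $L$ has full rank and covolume one and $U$ is spanned by vectors of $L^*$.

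**Lemma 3.1.** *There is a $d$-dimensional subspace $Y$, spanned by vectors of $\mathcal L$, with $B|_Y=0$ and $\det(\mathcal L\cap Y)\lesssim1/Z$.*

*Proof.* Start with the span $Y$ of the lattice vectors of length less than $1$. For two such vectors, $B(v,v')$ is an integer of modulus less than $1$. Hence $B|_Y=0$. The Voronoi cells of $\mathcal L\cap Y$ have bounded diameter, so comparing volumes gives $Z\det(\mathcal L\cap Y)\lesssim1$.

Suppose $\dim Y<d$. We enlarge $Y$ by one dimension, at the cost of a bounded factor in the determinant. The $B$-orthogonal space of $Y$ is $Y_1=(\iota Y)^\perp\supset Y$, and
$$\det(\mathcal L\cap Y_1)=\det(\iota\mathcal L\cap\iota Y)=\det(\mathcal L\cap Y).$$
So the orthogonal projection $\mathcal L_1$ of $\mathcal L\cap Y_1$ onto $Y_1\ominus Y$ has covolume one. This projection preserves $B$. By Witt's theorem, all maximal rational isotropic subspaces have dimension $d$. Hence $\mathcal L_1$ contains a nonzero isotropic vector.

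It contains one of bounded length. Indeed, every vector of $\mathcal L_1$ of length less than $1$ is isotropic. If there is no nonzero such vector, Minkowski's second theorem provides a basis of $\mathcal L_1\otimes\mathbb Q$ made of lattice vectors of bounded length. Its $B$-Gram matrix belongs to a finite set of integer matrices depending only on $d$, and it represents zero nontrivially. It therefore has a nontrivial zero with bounded integer coordinates.

Adjoin a lift of this vector to $Y$, and repeat until $\dim Y=d$. ∎

### 3.3. The lower bound for $1/V$

Let $X\subset\mathbb R^d$ be the projection of $Y$ to the first factor, and let $l=\dim X$. The subspace $X$ is rational. Isotropy and a dimension count give
$$Y=\{(\xi,\beta\xi+\eta):\xi\in X,\ \eta\in X^\perp\}$$
for a skew operator $\beta$ on $X$. Let $\Pi$ be the orthogonal projection onto $X$, and let $M=\mathbb Z^d\cap X$, so that $\Pi\mathbb Z^d=M^*$. Put
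$$\theta'=\Pi\theta|_X+r^2\beta,\qquad M_0=\{n\in M:\theta'n\in M^*\}.$$
The lattice vector with parameters $(n,k)$ lies in $Y$ exactly when $n\in M$ and $\Pi k=\theta'n$. Hence $M_0$ spans $X$ and has finite index in $M$.

Project $\mathcal L\cap Y$ orthogonally to $X\oplus X$. The kernel is $0\oplus r^{-1}(\mathbb Z^d\cap X^\perp)$ and the image is $\{(rn,r\beta n):n\in M_0\}$. Therefore
$$\det(\mathcal L\cap Y)=r^{2l-d}(\det M)^2\,[M:M_0]\,\det(1+\beta^*\beta)^{1/2}.$$

The form $\langle n,\theta'n'\rangle \bmod 1$ is alternating and nondegenerate on the finite group $M/M_0$. A maximal isotropic subgroup equals its own annihilator, so it has index $[M:M_0]^{1/2}$. Let $\Gamma\subset M$ be its preimage. Then
$$r^l\det\Gamma\cdot\det(1+\beta^*\beta)^{1/4}=\big(r^d\det(\mathcal L\cap Y)\big)^{1/2}\lesssim(r^d/Z)^{1/2},\tag{3.1}$$
and $\langle n,\theta n'\rangle\equiv-r^2\langle n,\beta n'\rangle\pmod1$ for $n,n'\in\Gamma$.

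Consider the Weyl system $W(\xi)W(\xi')=e^{-\pi ir^2\langle\xi,\beta\xi'\rangle}W(\xi+\xi')$ over $X$. It has the Gaussian state
$$W(\xi)\mapsto\exp\big(-\tfrac\pi2r^2\langle\xi,|\beta|\xi\rangle\big),$$
which is a product of oscillator ground states and the trivial character on $\ker\beta$.

For a basis $(n_i)$ of $\Gamma$, the unitaries $W(n_i)$ and $e_{n_i}$ satisfy the same commutation relations. The $e_{n_i}$ generate the universal $C^*$-algebra for these relations, because its canonical trace is faithful. Pull back the Gaussian state and extend it to $\mathcal A_\theta$ by Hahn–Banach. The resulting state $\phi$ satisfies $|\phi(e_n)|^2=e^{-\pi r^2\langle n,|\beta|n\rangle}$ for $n\in\Gamma$. By Poisson summation and (3.1),
$$\frac1{V(r)}\ge\sum_{n\in\Gamma}e^{-\pi r^2\langle n,(1+|\beta|)n\rangle}\ge\frac{1}{r^l\det\Gamma\cdot\det(1+|\beta|)^{1/2}}\gtrsim\Big(\frac Z{r^d}\Big)^{1/2}.$$
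This proves Theorem A. ∎

## 4. Test operators and the proof of Theorem C

The state just constructed depends on $r$. Necessary conditions require one object that works at all scales, as a point mass does on the ordinary torus.

**Proposition 4.1.** *For every $\varepsilon>0$ there is a random density $\rho$ such that $\mathbb E\,Q_r(\rho)\ge c_d/V(r)$ for all $r\ge\varepsilon$.*

*Proof.* **One scale.** Fix $r$, choose a density $\rho_0$ with $Q_r(\rho_0)\ge1/(2V(r))$, and put $y=P_{r/\sqrt2}\rho_0$. Then
$$\|\partial_jy\|_2^2\lesssim r^{-2}Q_{r/2}(\rho_0)\lesssim r^{-2}/V(r).$$
Let $\lambda=1/(16V(r))$. Choose a smooth $f$ that vanishes on $(-\infty,\lambda]$ and satisfies $0\le f'\le1$ and $f(u)\ge u-2\lambda$. Since $y^2\le f(y)^2+4\lambda y$, we have $\|f(y)\|_2^2\ge1/(4V(r))$. The standard inequality $\|f(y)-f(y')\|_2\le\|y-y'\|_2$ gives $\|\partial_jf(y)\|_2\le\|\partial_jy\|_2$.

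Take $r=2^{-k}$ and normalize $f(y)$. We obtain smooth elements $a_k\ge0$, $k\geq 0$, with
$$\|a_k\|_2=1,\qquad\|\partial_ja_k\|_2\lesssim2^k,\qquad\tau(\operatorname{supp}a_k)\le16V(2^{-k}).$$

**All scales.** Let $z_0,z_1,\dots$ be independent and uniform on the torus, with expectation $\mathbb E_0$. Put
$$\xi_k=\alpha_{z_0}(a_0)\cdots\alpha_{z_k}(a_k),\qquad\sigma_k=\xi_k\xi_k^* .$$
The average of $\alpha_z(b)$ over the torus is $\tau(b)1$. Hence $(\sigma_k)$ is a martingale with $\mathbb E_0\tau(\sigma_k)=1$. For the same reason, the mean square $L_2$ norm of a product of independent translates is the product of the squared norms. The Leibniz rule then gives $(\mathbb E_0\|\partial_j\xi_k\|_2^2)^{1/2}\lesssim2^k$, and so $\mathbb E_0\|\partial_j\sigma_k\|_1\lesssim2^k$.

Since $\|x-P_rx\|_1\lesssim r\sum_j\|\partial_jx\|_1$, there is $c=c(d)\in(0,1)$ such that
$$\mathbb E_0\|\sigma_k-P_{r/\sqrt2}\,\sigma_k\|_1\le\tfrac12\qquad(r\le c2^{-k}).$$
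The support of $\sigma_k$ has trace at most $16V(2^{-k})$. Pairing $P_{r/\sqrt2}\,\sigma_k$ with this support gives
$$\mathbb E_0\,Q_r(\sigma_k)^{1/2}\ge\tfrac18V(2^{-k})^{-1/2}\qquad(r\le c2^{-k}).$$

Choose $N$ with $c2^{-N}<\varepsilon$. Let $\rho=\sigma_N/\tau(\sigma_N)$, under the probability measure $\tau(\sigma_N)\,d\mathbb P_0$. Apply Cauchy–Schwarz, and then Jensen's inequality for the norm $Q_r^{1/2}$. For $k\le N$ and $r\le c2^{-k}$ we get
$$\mathbb E\,Q_r(\rho)\ge\big(\mathbb E_0Q_r(\sigma_N)^{1/2}\big)^2\ge\big(\mathbb E_0Q_r(\sigma_k)^{1/2}\big)^2\ge\frac1{64V(2^{-k})}.$$
By (2.1) this proves the claim for $\varepsilon\le r\le c$. For $r>c$ use $Q_r(\rho)\ge1\gtrsim1/V(r)$. ∎

With this $\rho$, define $u_a=\frac a2P_{R(a)}\rho$ for $0<a\le1$. Then $0\le u_a\le1$ and $\tau(u_a)\le a$. Write $P_{R(a)}$ as the square of $P_{R(a)/\sqrt2}$ and differentiate the kernel of one factor. By (2.1), this yields
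$$\mu(\partial^{\mathbf k}u_a)\prec\!\prec C\,R(a)^{-|\mathbf k|}1_{(0,a)}.\tag{4.1}$$

We have $\tau(u_bP_ru_a)=\frac{ab}4Q_{r'}(\rho)$ with $r'^2=R(a)^2+R(b)^2+r^2$. So if $R(a)\ge\varepsilon$, then for all $0<b\le1$ and $r\ge0$,
$$\mathbb E\,\tau(u_bP_ru_a)\gtrsim\frac{ab}{\max(a,b,V(r))}=\int_0^bA_{V(r)}1_{(0,a)}.\tag{4.2}$$
Here $V(0)=0$ and $A_0$ is the identity.

**Proof of Theorem C.** The map $P_r$ is a contraction on $L_1$ and on $L_\infty$, and it has norm $1/V(r)$ from $L_1$ to $L_\infty$. The $K$-functional formula gives $\mu(P_rx)\prec\!\prec\mu(x)$ and $\|P_rx\|_\infty\le\mu(x)^{**}(V(r))$. Together these say that $\mu(P_rx)\prec\!\prec A_{V(r)}\mu(x)$. Now
$$J^{-s}=\frac2{\Gamma(s/2)}\int_0^\infty r^{s-1}e^{-r^2}P_r\,dr,$$
and $\mu(P_rx)$ decreases with $r$ in the order $\prec\!\prec$. Hence $\mu(J^{-s}x)\prec\!\prec C\,\mathcal T_s\mu(x)$. This proves sufficiency.

For necessity, let $f=\sum_ic_i1_{(0,a_i)}$ be a finite sum with $c_i\ge0$. Take $\varepsilon\le\min_iR(a_i)$ and $x=\sum_ic_iu_{a_i}$. Then $\mu(x)\prec\!\prec f$. By (4.2), for every $b$,
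$$\int_0^b\mathbb E\,\mu(J^{-s}x)\ge\mathbb E\,\tau(u_bJ^{-s}x)\gtrsim\int_0^b\mathcal T_sf .$$
Therefore $\|\mathcal T_sf\|_F\lesssim\mathbb E\|J^{-s}x\|_F\le\|J^{-s}\|_{E\to F}\|f\|_E$. The Fatou property extends this to all nonincreasing $f\ge0$. ∎

## 5. A noncommutative coarea inequality

For $y=y^*$ write $\eta_y(\lambda)=\tau(1_{(\lambda,\infty)}(y))$.

**Theorem 5.1.** *Let $0<t\le1$. Let $\omega$ be continuous, concave and nondecreasing on $[0,1]$, with $\omega(0)=0<\omega(t)$ and*
$$V\big(s/\omega(s)\big)\ge2s\qquad(0<s\le t).\tag{5.1}$$
*If $y=y^*$ is smooth and $\eta_y(0)\le t$, then*
$$\int_0^\infty\omega(\eta_y(\lambda))\,d\lambda\le C_d\sum_{j=1}^d\int_0^t\mu(s,\partial_jy)\,ds .$$

We modify $y$ repeatedly, so that each decrease of the left side is paid for by a decrease of the gradient. Step 2 below follows the heat-semigroup approach to isoperimetry [Le]. The multiplicative cutoff in Step 4 was suggested by the construction of Bourgain and Brezis [BB].

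Fix $\kappa\ge0$ and define
$$N(y)=\int_0^\infty\omega(\eta_y(\lambda))\,d\lambda=\int_0^1\mu(y_+)\,d\omega,\qquad\Phi(y)=\sum_j\tau\big((|\partial_jy|-\kappa)_+\big).$$
The functional $N$ is subadditive on self-adjoint elements, because $\mu((a+b)_+)\prec\!\prec\mu(a_+)+\mu(b_+)$. We also use the standard formula
$$\tau\big((|a|-\kappa)_+\big)=\min\{\|z\|_1:\|a-z\|_\infty\le\kappa\}.\tag{5.2}$$

Call $y$ *admissible* if it is smooth and self-adjoint and $\eta_y(0)\le t$. If also $y_+\ne0$, choose $\Lambda>0$ so that $\lambda=2\Lambda$ maximizes $\lambda^2\omega(\eta_y(\lambda))$ up to a factor $2$. With $w=\omega(\eta_y(2\Lambda))>0$, this means
$$\omega(\eta_y(\lambda))\le8w\Lambda^2\lambda^{-2}\qquad(\lambda>0).\tag{5.3}$$
Since also $\omega(\eta_y(\lambda))\le\omega(t)$, we have
$$\Lambda\le\|y\|_\infty,\qquad N(y)\le6\Lambda\sqrt{w\,\omega(t)}\le6\Lambda\,\omega(t).\tag{5.4}$$

**Lemma 5.2.** *There is $C_1=C_1(d)$ with the following property. If $\Lambda\omega(t)\ge C_1\kappa t$, then there is an admissible $y'$ with $\|y'\|_\infty\le\|y\|_\infty$ and*
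$$N(y)-N(y')\lesssim\Lambda w\lesssim\Phi(y)-\Phi(y').$$

**Proof of Theorem 5.1 from the lemma.** Keep $\kappa$ fixed and apply the lemma repeatedly, obtaining $y=y_0,y_1,\dots$. Telescoping gives $N(y)\le N(y_i)+C\Phi(y)$.

If the process stops at $y_i$, then $N(y_i)\le6C_1\kappa t$ by (5.4). If it never stops, then $\sum_i\Lambda_iw_i\lesssim\Phi(y)$, and (5.4) gives $N(y_i)\to0$. In both cases $N(y)\lesssim\Phi(y)+\kappa t$. For $\kappa=\max_j\mu(t,\partial_jy)$ we have $\Phi(y)+\kappa t\le\sum_j\int_0^t\mu(\partial_jy)$. ∎

**Proof of Lemma 5.2.** Dividing $y$ and $\kappa$ by $\Lambda$, we may assume $\Lambda=1$. Put
$$z_j=\operatorname{sgn}(\partial_jy)(|\partial_jy|-\kappa)_+,\qquad\gamma=\sum_j|z_j|,\qquad\chi=\min(y^2,1),\qquad T=\eta_y(1).$$
Then $\tau(\gamma)=\Phi(y)$, $\|\partial_jy-z_j\|_\infty\le\kappa$ and $\omega(T)\le8w$. Let $p=1_{(1/2,\infty)}(y)$. Define a positive measure on $\mathbb R$ by $\nu(I)=\tau(\gamma\,p\,1_I(y))$. Its mass is at most $4\tau(\gamma\chi)$.

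**Step 1: choosing a spectral window.** We find $\lambda\ge1$, $\ell>0$ and $0<s\le T$ such that
$$\eta_y(\lambda)\le s,\qquad\tau\big(1_{[\lambda+\ell,\lambda+5\ell]}(y)\big)\ge s/4,\qquad\omega(s)\asymp w,\tag{5.5}$$
$$\frac s\ell\lesssim T,\qquad\int\frac{\ell\,d\nu(u)}{(u-\lambda)^2+\ell^2}\lesssim\tau(\gamma\chi).\tag{5.6}$$

For $k\ge0$ let
$$s_k=2^{-k}T,\qquad \lambda_k=\min\{u\ge1:\eta_y(u)\le s_k\},\qquad I_k=[\lambda_k,\lambda_{k+1}),\qquad \ell_k=|I_k|.$$
On $I_k$ we have $s_k/2<\eta_y\le s_k$. The intervals $I_k$ cover $[1,2]$, so $w\le\sum_k\ell_k\omega(s_k)<\infty$.

Call $k$ *good* if $\ell_k>0$ and $\ell_{k+1}\le4\ell_k$. For a good $k$, the triple $(\lambda_k,\ell_k,s_k)$ satisfies the first two conditions of (5.5). For any other $k$, concavity gives $\ell_k\omega(s_k)\le\frac12\ell_{k+1}\omega(s_{k+1})$. Hence the function
$$\Omega=\sum_{k\text{ good}}\omega(s_k)1_{I_k}$$
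has integral at least $w/2$.

By (5.3), $\Omega(u)\le16wu^{-2}$. So the region $u>128$ contributes at most $w/8$ to the integral. The part of $[1,128]$ where $\Omega<2^{-10}w$ also contributes at most $w/8$. It follows that the set $\{\Omega\ge2^{-10}w\}$ has measure at least $1/64$.

The function $\sum_{\ell_k>0}(s_k/\ell_k)1_{I_k}$ has integral at most $2T$. Apply Chebyshev's inequality to it, and the weak $(1,1)$ inequality to the Hardy–Littlewood maximal function $M\nu$. We obtain a good $k$ and a point $u_0\in I_k$ with
$$\omega(s_k)\ge2^{-10}w,\qquad s_k/\ell_k\lesssim T,\qquad M\nu(u_0)\lesssim\tau(\gamma\chi).$$
Take $(\lambda,\ell,s)=(\lambda_k,\ell_k,s_k)$. Since $|u_0-\lambda|\le\ell$, the Poisson integral in (5.6) is $\lesssim M\nu(u_0)$. This proves (5.5) and (5.6).

**Step 2: a test vector field.** Fix $g_0\in C_c^\infty(0,6)$ with $0\le g_0\le1$ and $g_0=1$ on $[1,5]$. Let $\varphi(u)=g_0((u-\lambda)/\ell)$ and $g=\varphi(y)$. By (5.5),
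$$s/4\le\tau(g^2)\le\tau(g)\le s,\qquad\tau(g)^2\le s\,\tau(g^2).$$
With $r=s/\omega(s)$, define the smooth self-adjoint elements
$$b_j=\frac1{2r}\int_0^{r^2}\partial_je^{u\Delta}g\,du,\qquad G=\frac1d\sum_jb_j^2 .$$

The kernel of $\partial_je^{u\Delta}$ on $\mathbb R^d$ has $L_1$ norm $(\pi u)^{-1/2}$. Hence $\|b_j\|_q\le\|g\|_q$ for $1\le q\le\infty$. By Plancherel, $\|\partial_ib_j\|_2\le\|g\|_2/(2r)$. Therefore
$$0\le G\le1,\qquad\tau(G)\le s,\qquad\|\partial_iG\|_1\le s/r=\omega(s)\le8w.\tag{5.7}$$

By (5.1), $\tau(gP_rg)\le\tau(g)^2/V(r)\le\frac12\tau(g^2)$. Integration by parts then gives
$$\sum_j\tau(b_j\partial_jg)=\frac1{2r}\tau\big(g(g-P_rg)\big)\ge\frac{\omega(s)}{16}\gtrsim w.\tag{5.8}$$

**Step 3: locating the gradient.** We show that
$$w\lesssim\tau\big(\gamma(\chi+G)\big).\tag{5.9}$$

We have $\partial_jg=\mathcal D(\partial_jy)$, where $\mathcal D$ is the double operator integral with symbol $\varphi^{[1]}(u,v)=(\varphi(u)-\varphi(v))/(u-v)$. Recall that an absolutely convergent representation $\int a_\sigma(u)c_\sigma(v)\,d\sigma$ of a symbol gives the map $z\mapsto\int a_\sigma(y)zc_\sigma(y)\,d\sigma$, and that this map does not depend on the representation [P].

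Let $\zeta(u)=(u-i)/(u+i)$. As a function of $\zeta$, the function $g_0$ is smooth on the circle. Expanding it in a Fourier series gives
$$g_0^{[1]}(u,v)=\frac1{(u+i)(v+i)}\sum_{a,b\in\mathbb Z}c_{ab}\,\zeta(u)^a\zeta(v)^b,\qquad\sum_{a,b}|c_{ab}|<\infty.\tag{5.10}$$
In particular $\|\mathcal D\|_{\infty\to\infty}\lesssim1/\ell$. By (5.6),
$$|\tau(b_j\mathcal D(\partial_jy-z_j))|\lesssim\kappa s/\ell\lesssim\kappa T.$$

It remains to estimate the four corners of $\mathcal D(z_j)$ with respect to $p$. The corner $p^\perp\mathcal D(z_j)p^\perp$ vanishes. Write $\|a\|_\gamma=\|\gamma^{1/2}a\|_2$, so that $\|a^*z_jc\|_1\le\|a\|_\gamma\|c\|_\gamma$. By (5.10) and (5.6),
$$\|p\,\mathcal D(z_j)p\|_1\lesssim\ell\,\|(y-\lambda+i\ell)^{-1}p\|_\gamma^2\lesssim\tau(\gamma\chi).$$

For $u>1/2\ge v$ the symbol equals $\varphi(u)/(u-v)$, and $\varphi$ vanishes below $1$. Thus
$$p\,\mathcal D(z_j)p^\perp=\int_0^\infty ge^{-\sigma y}\,z_j\,e^{\sigma y}p^\perp\,d\sigma .$$
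Functional calculus gives
$$0\le ge^{-\sigma y}\le e^{-\sigma}\chi^{1/2},\qquad|1-e^{\sigma y}p^\perp|\le(2+\sigma)e^{\sigma/2}\chi^{1/2}.$$
Since $\|b_j\|_\infty\le1$, we also have $\|e^{\sigma y}p^\perp b_j\|_\gamma\le\|b_j\|_\gamma+\|1-e^{\sigma y}p^\perp\|_\gamma$. Therefore
$$|\tau(b_j\,p\,\mathcal D(z_j)p^\perp)|\le\int_0^\infty e^{-\sigma}\tau(\gamma\chi)^{1/2}\Big(\|b_j\|_\gamma+(2+\sigma)e^{\sigma/2}\tau(\gamma\chi)^{1/2}\Big)d\sigma\lesssim\tau\big(\gamma(\chi+G)\big).$$
The fourth corner is the adjoint of this one.

Together with (5.8), these estimates give $w\lesssim\tau(\gamma(\chi+G))+\kappa T$. By concavity, $\kappa T\le\kappa t\,\omega(T)/\omega(t)\le8w/C_1$. For large $C_1$ this term is absorbed, and (5.9) follows.

**Step 4: decreasing the gradient.** Let $\delta=\delta(d)\in(0,1]$ be small. Put
$$f(u)=\delta\arctan(u/\delta),\qquad K=1-G,\qquad y'=Kf(y)K .$$
Then $y'$ is smooth and $\|y'\|_\infty\le\|y\|_\infty$. Also $y'\le Kf(y)_+K$, and the support of the right side has trace at most $\eta_y(0)$. So $\eta_{y'}(0)\le\eta_y(0)$, and $y'$ is admissible.

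Let $v_\sigma=(1+i\sigma y/\delta)^{-1}$. Then $f(y)=\frac12\int_{-1}^1yv_\sigma\,d\sigma$, and hence
$$\partial_jf(y)=\frac12\int_{-1}^1v_\sigma(\partial_jy)v_\sigma\,d\sigma .$$
In the Leibniz expansion of $\partial_jy'$, the contribution of $\partial_jy-z_j$ has operator norm at most $\kappa$. By (5.7), the two terms containing $\partial_jK$ have total $L_1$ norm at most $8\pi\delta w$. Moreover,
$$\|Kv_\sigma z_jv_\sigma K\|_1\le\tfrac12\tau(|z_j|v_\sigma^*K^2v_\sigma)+\tfrac12\tau(|z_j|v_\sigma K^2v_\sigma^*).$$
Using $v_\sigma^*=v_{-\sigma}$ and (5.2), we obtain
$$\Phi(y)-\Phi(y')\ge\frac12\int_{-1}^1\tau\big(\gamma(1-v_\sigma^*K^2v_\sigma)\big)\,d\sigma-8\pi d\,\delta w .$$

For $v=v_\sigma$ we have $1-v^*v=|1-v|^2$. Since $K^2\le1-G$,
$$1-v^*K^2v\ge|1-v|^2+v^*Gv\ge\tfrac12G .$$
The last inequality follows from $G\le2v^*Gv+2(1-v)^*G(1-v)$. In addition,
$$|1-v_\sigma|^2=\frac{\sigma^2y^2}{\delta^2+\sigma^2y^2}\ge\frac{\sigma^2}2\chi .$$
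Averaging the two lower bounds gives
$$\Phi(y)-\Phi(y')\ge\tfrac1{12}\tau\big(\gamma(\chi+G)\big)-8\pi d\,\delta w .$$
The constant in (5.9) does not depend on $\delta$. We may therefore fix $\delta$ so that the right side is $\gtrsim w$.

**Step 5: the loss in $N$.** By a change of variable and (5.3),
$$N(y)-N(f(y))=\int_0^\infty\omega(\eta_y(u))\frac{u^2}{\delta^2+u^2}\,du\le\frac{4\pi w}\delta .$$
The element $f(y)-y'=Gf(y)+Kf(y)G$ has operator norm at most $\pi\delta$ and $L_1$ norm at most $\pi\delta s$. It is therefore submajorized by $\pi\delta1_{(0,s)}$. Subadditivity gives
$$N(f(y))-N(y')\le\pi\delta\,\omega(s)\le8\pi w.$$
Hence $N(y)-N(y')\lesssim w$. ∎

## 6. Proof of Theorem B

Let $h\in L_1(0,1)$ be nonnegative, nonincreasing and nonzero, and put $H(s)=\int_0^sh$. For $s\le u\le t$, (2.2) gives $R(u)^mh^{**}(u)\le(t/s)^{1-1/d}R(t)^mh^{**}(t)$. Hence $S_mh(s)\le(t/s)^{1-1/d}S_mh(t)$. Integrating in $s$ gives the first of the following estimates, and the others follow from it and (2.2):
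$$(S_mh)^{**}\le d\,S_mh,\qquad S_1S_mh\le d\,S_{m+1}h,\qquad\|S_mh\|_1\asymp S_mh(1)\asymp\|h\|_1 .\tag{6.1}$$

**Proposition 6.1.** *For $x\in W^m_1$,*
$$\int_0^1\mu(x)\,h\lesssim\sum_{|\mathbf k|\le m}\int_0^1\mu(\partial^{\mathbf k}x)\,S_mh .$$

*Proof.* Replacing $x$ by $P_\varepsilon x$ and using Fatou's lemma, we may assume that $x$ is smooth. By (6.1) and induction on $m$, it suffices to prove
$$\int_0^1\mu(x)h\lesssim\|x\|_1\|h\|_1+\sum_j\int_0^1\mu(\partial_jx)\,\psi,\qquad\psi=S_1h .$$
Taking real and imaginary parts and changing signs, we may assume $x=x^*$ and estimate only $x_+$. Let $y=x-4\|x\|_1$. Then $\eta_y(0)\le1/4$ and
$$\int_0^1\mu(x_+)h\le4\|x\|_1\|h\|_1+\int_0^\infty H(\eta_y(\lambda))\,d\lambda .$$

The function $\psi$ is continuous, positive and nonincreasing. For $s\le1/4$ we have $R(4s)H(s)\le4s\psi(s)$. Partition $(0,1/4]$ into the nonempty intervals
$$(a_i,t_i]=\{s\le1/4:\ 2^i\le\psi(s)<2^{i+1}\},\qquad i\in\mathbb Z.$$
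Put $\omega_i(s)=2^{-i-3}\min\{H(s),\,sH(a_i)/a_i\}$, omitting the second term if $a_i=0$.

The function $\omega_i$ is concave and equals $2^{-i-3}H$ on $(a_i,t_i]$. On this interval $s/\omega_i(s)\ge R(4s)$. The same holds on $(0,a_i]$, because $R$ is continuous and increasing. Since $V(R(4s))=2s$, condition (5.1) holds for $\omega_i$ on $(0,t_i]$.

Apply Theorem 5.1 to $y-\lambda_i$, where $\lambda_i=\min\{\lambda\ge0:\eta_y(\lambda)\le t_i\}$. This gives
$$\int_{\{\lambda>0:\ \eta_y(\lambda)\in(a_i,t_i]\}}H(\eta_y(\lambda))\,d\lambda\lesssim2^i\sum_j\int_0^{t_i}\mu(\partial_jx).$$
Sum over $i$ and use $\sum_i2^i1_{(0,t_i]}\le2\psi$. ∎

We now prove that (a), (b) and (c) are all equivalent to the following condition.

(d) For all finite families $c_i\ge0$ and $0<a_i\le1$,
$$\Big\|\sum_ic_iR(a_i)^m1_{(0,a_i)}\Big\|_F\le C\Big\|\sum_ic_i1_{(0,a_i)}\Big\|_E .$$

Below, $f=\sum_ic_i1_{(0,a_i)}$.

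**(c) ⇒ (a).** This follows from Proposition 6.1 and $F=F''$.

**(a) ⇒ (d).** Take $\varepsilon\le\min_iR(a_i)$ in Section 4, and let $x=\sum_ic_iR(a_i)^mu_{a_i}$. By (4.1) and $R\lesssim1$, we have $\|x\|_{W^mE}\lesssim\|f\|_E$. By (4.2) with $r=0$,
$$\int_0^b\mathbb E\,\mu(x)\ge\mathbb E\,\tau(u_bx)\gtrsim\sum_ic_iR(a_i)^m\min(a_i,b).$$
Thus $\sum_ic_iR(a_i)^m1_{(0,a_i)}\prec\!\prec C\,\mathbb E\,\mu(x)$, and (d) follows.

**(d) ⇒ (c).** Choose $b_i\in[a_i,1]$ attaining the supremum that defines $S_mh(a_i)$. By (6.1),
$$\int_0^1f\,S_mh\le d\sum_ic_i\frac{a_i}{b_i}R(b_i)^m\int_0^{b_i}\mu(h)\le dC\,\|h\|_{F'}\Big\|\sum_ic_i\frac{a_i}{b_i}1_{(0,b_i)}\Big\|_E .$$
The last function is submajorized by $f$. Since $S_mh$ is nonincreasing, taking the supremum over all such $f$ with $\|f\|_E\le1$ gives (c).

**(c) ⇒ (b).** By Fubini's theorem, $\int|h|\,|\mathcal H_mg|\le\int|g|\,S_mh$ for all $g$ and $h$.

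**(b) ⇒ (d).** We have
$$R(a)^m1_{(0,a)}\prec\!\prec C\,\mathcal H_m1_{(0,\min(2a,1))}.$$
For $a\le1/2$ this holds pointwise. For $a>1/2$ it holds because $\mathcal H_m1$ is nonincreasing with integral $\int_0^1R^m\gtrsim1$. Sum over $i$, and use that dilation by $2$ has norm at most $2$ on $E$. ∎

## 7. Proofs of the corollaries

**Corollary 2.** By Theorem A,
$$Z_\theta(r)=O(r^{d-2D})\iff V(r)\gtrsim r^D\text{ on }(0,1]\iff R(a)\lesssim a^{1/D}.$$
If $W_p^m\subset L_q$, then (d) with a single term gives $R(a)^m\lesssim a^{1/p-1/q}$. Conversely, this bound gives
$$|\mathcal H_mf(t)|\lesssim\int_t^1|f(u)|\,u^{1/p-1/q-1}\,du .$$
By Hardy's inequality, the right side defines a bounded map $L_p\to L_{q,p}$. The same argument covers $(p,q)=(1,\infty)$, with target $L_\infty$.

For $H^s_p$, necessity follows from $\mathcal T_s1_{(0,a)}\gtrsim R(a)^s1_{(0,a)}$. For sufficiency, use $A_vf(t)\le f^{**}(\max(t,v))$ and $V(r)\gtrsim r^D$ to get
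$$\mathcal T_sf(t)\lesssim t^{s/D}f^{**}(t)+\int_t^1u^{s/D-1}f^{**}(u)\,du.$$
Hardy's inequalities then apply, since $p>1$.

Finally, $\|J^{-s}\|_{2\to\infty}^2=\|J^{-2s}\|_{1\to\infty}$. By Theorem C this is comparable to
$$\sup_f\frac{\|\mathcal T_{2s}f\|_\infty}{\|f\|_1}=\int_0^1\frac{r^{2s-1}}{V(r)}\,dr.\qquad∎$$

**Corollary 1.** By (2.2), $R(t)\lesssim t^{1/d}$ uniformly in $\theta$, while $R(t)\asymp t^{1/d}$ for $\theta=0$. Theorem B gives the transfer statement. The argument just given yields $W^1_1\subset L_{d/(d-1),1}$ with a uniform constant. Apply this to $x-\tau(x)$ and use
$$\|x-\tau(x)\|_1\le\sup_z\|x-\alpha_zx\|_1\lesssim\sum_j\|\partial_jx\|_1.\qquad∎$$

**Corollary 3.** Let the entries $\theta_{ij}$, $i<j$, be independent and uniform modulo $1$. Write a nonzero $n$ with $|n|\le1/r$ as a positive multiple of a primitive vector $n'$. Then $\theta n$ is uniformly distributed on the subtorus $n^\perp/(n^\perp\cap\mathbb Z^d)$, whose volume is $|n'|$.

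This subtorus lifts to the hyperplanes $\langle\xi,n'\rangle\in\mathbb Z$, and at most three of them meet the ball $|\xi|\le r$. So $n$ is counted by $Z_\theta(r)$ with probability $\lesssim r^{d-1}/|n'|$. Each $n'$ has at most $1/(r|n'|)$ relevant multiples. Hence
$$\mathbb E\,Z_\theta(r)\lesssim1+r^{d-2}\sum_{0<|n'|\le1/r}|n'|^{-2}\lesssim\log(e/r).$$
It follows that $\sum_{k\ge1}k^{-3}Z_\theta(2^{-k})<\infty$ almost surely. For such $\theta$, Theorem A and monotonicity of $V$ give
$$c_\theta\,r^{d/2}\log(e/r)^{-3/2}\le V(r)\le C_d\,r^{d/2}\qquad(0<r\le1).$$
Thus $D(\theta)=d/2$, and Corollary 2 gives the second assertion. ∎

**Corollary 4.** The lattice $\mathcal L$ is isometric to the orthogonal sum of two copies of the planar lattice $\{(rn,(l-\vartheta n)/r):n,l\in\mathbb Z\}$, which has covolume one. Let $q_{k+1}^{-1}<r\le q_k^{-1}$. The convergent $p_k/q_k$ gives a primitive vector $v$ of the planar lattice with
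$$|v|\asymp rq_k+(rq_{k+1})^{-1}\le2.$$
The lattice lies on lines parallel to $v$ at spacing $1/|v|$. So a disc of fixed radius about the origin contains $\asymp1/|v|$ of its points. Hence $Z_\theta(r)\asymp|v|^{-2}$, and Theorem A gives $V(r)\asymp r|v|$. This is the stated formula.

The two terms of the formula balance at $r=(q_kq_{k+1})^{-1/2}$. Therefore
$$D(\theta)=\limsup_k\frac{2\log q_{k+1}}{\log(q_kq_{k+1})},\qquad\inf_{0<r\le1}\frac{V(r)}r\asymp\inf_k\Big(\frac{q_k}{q_{k+1}}\Big)^{1/2},$$
$$\int_0^1\frac{r\,dr}{V(r)}\asymp\sum_k\frac{\log(q_{k+1}/q_k)}{q_k}.$$
Assertion 1 follows from $\nu=1+\limsup_k\log q_{k+1}/\log q_k$. Assertions 2 and 3 follow from Corollary 2, because $\vartheta$ is badly approximable exactly when $q_{k+1}/q_k$ is bounded, and $\sum_kq_k^{-1}\log q_k$ always converges. ∎
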